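\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Salem and Pisot numbers via interlacing: short proofs]
{All Salem numbers and Pisot numbers via interlacing: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKee and Smyth constructed Salem numbers and Pisot numbers from interlacing quotients, and used a theorem of Boyd to show that every Salem number comes from one of four kinds of quotient. We prove this directly from the intermediate value theorem, and find that one kind suffices. We also obtain their Salem and Pisot constructions together from a single count of zeros, without using that the set of Pisot numbers is closed. Their theorem producing all Pisot numbers is recovered, with a necessary correction for reciprocal quadratics.
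\end{abstract}

\maketitle

\section{Introduction}

Let $\theta>1$ be a real algebraic integer whose other conjugates lie in the closed unit disc. If none of them is on the unit circle $\T$, then $\theta$ is a \emph{Pisot number}; otherwise it is a \emph{Salem number}. For a polynomial $A$ of degree $d$, write $A^*(z)=z^dA(1/z)$, and call $A$ \emph{reciprocal} if $A^*=A$ and \emph{antireciprocal} if $A^*=-A$. The minimal polynomial of a Salem number is reciprocal, of even degree at least $4$. That of a Pisot number can be reciprocal only when it is quadratic.

In \cite{MS}, extending \cite{MS05}, McKee and Smyth related these numbers to quotients $Q/P$ of polynomials whose roots interlace on $\T$. They showed that such quotients produce Salem numbers (their Theorems 3.1, 5.1 and 5.2), and in the limit Pisot numbers (Theorems 4.2 and 5.3). They then turned to the converse problems, first for Pisot numbers (Theorem 6.4) and finally for Salem numbers (Theorem 7.3). This last theorem says that every Salem number solves an equation
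\begin{equation}\label{E:main}
\frac{Q(z)}{(z-1)P(z)}=\frac{2}{z+1}\,,
\end{equation}
where $P$ and $Q$ are monic, $Q/P$ is one of four kinds of interlacing quotient, and any other non-zero solution is a conjugate or a root of unity. Its proof passes from the Salem number to a Pisot number by a theorem of Boyd \cite[Theorem 4.1]{Bo}, forms an infinite sequence of polynomials, proves interlacing far along the sequence, and then descends to the start.

Our main purpose is to replace that argument by a formula for $P$ and $Q$, whose interlacing is checked by looking at signs (Theorem \ref{T:allSalem}). No Pisot number is needed, and the quotient is always of the same kind. We also give one short proof for all five construction theorems (Theorem \ref{T:construct}), based on the real part of $Q/P$. The converse for Pisot numbers (Theorem \ref{T:allPisot}) completes the account. As stated in \cite{MS} it fails for reciprocal quadratic Pisot numbers, and we show how to produce those instead.

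Beyond elementary algebra and analysis we use only Kronecker's theorem \cite{Kr}: if a monic integer polynomial has all its roots in the closed unit disc, then its non-zero roots are roots of unity.

The definitions and two lemmas are in \S\ref{S:interlacing}. The constructions follow in \S\ref{S:construct}, and the converses in \S\ref{S:allPisot} and \S\ref{S:allSalem}. A reader interested only in the theorem on all Salem numbers may go straight from \S\ref{SS:defs} to \S\ref{S:allSalem}. In \S\ref{S:compare} we compare our arguments with earlier ones, and in \S\ref{S:final} we deduce the case of Boyd's theorem on which the original proof rested.

\section{Interlacing quotients}\label{S:interlacing}

\subsection{The three flavours}\label{SS:defs}
The following definitions are those of \cite[\S2]{MS}. Let $P,Q\in\Z[z]$ be coprime, of the same degree and with positive leading coefficients, one being reciprocal and the other antireciprocal. Say that a polynomial has \emph{shape C} if all its roots are on $\T$, and \emph{shape S} if exactly two are not, these being $\sigma$ and $1/\sigma$ for some real $\sigma>1$. Then $Q/P$ is an \emph{interlacing quotient} in each of three cases.
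\begin{itemize}
\item[CC:] Both polynomials have shape C. Their roots are simple and alternate around $\T$.
\item[CS:] $Q$ has shape C and is divisible by $z^2-1$, while $P$ is reciprocal and has shape S. Their roots other than $1$ are simple, and alternate along $\T\setminus\{1\}$.
\item[SS:] Both polynomials have shape S. Their roots are simple, and those on $\T$ alternate around $\T$.
\end{itemize}
An SS-interlacing quotient has \emph{type $1$} or \emph{type $2$} according as the largest real root of $PQ$ belongs to $P$ or to $Q$.

In every case $G=Q/P$ satisfies
\begin{equation}\label{E:odd}
G(1/z)=-G(z)\,,
\end{equation}
so $G$ is purely imaginary on $\T$, away from its poles. Also $G>0$ on $(-\infty,-1)$, since $G$ has no zero or pole there and $G(\infty)>0$.

\subsection{Real parts}
We shall work with rational functions $F$ for which
\begin{equation}\label{E:pos}
\liminf_{|z|\to1+}\re F(z)\ge0\,.
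\end{equation}
This property is preserved by addition.

\begin{lemma}\label{L:pos}
Every interlacing quotient $G=Q/P$ satisfies \eqref{E:pos}.
\end{lemma}

\begin{proof}
The poles $\zeta$ of $G$ on $\T$ are simple, so
\[
G(z)=G_0(z)+\sum_\zeta c_\zeta\,\frac{z+\zeta}{z-\zeta}\,,
\]
where $G_0$ has no pole on $\T$. The fraction has real part $(|z|^2-1)/|z-\zeta|^2$. It is therefore enough to show that each $c_\zeta$ is positive, for then also $\re G_0=0$ on $\T$. Near a pole $\zeta=e^{is}$, the real function $\varphi(t)=iG(e^{it})$ equals $c_\zeta\cot\frac{t-s}{2}+O(1)$. Thus we must show that $\varphi$ passes from negative to positive at each pole.

Since simple zeros and poles alternate, $\varphi$ changes sign in one direction at all its poles and in the other direction at all its zeros. (In the CS case, keep to $0<t<2\pi$.) We find the directions at $z=-1$, which by \eqref{E:odd} is a zero or a pole. As $G>0$ on $(-\infty,-1)$, we have $G(z)\sim c(-1-z)^{\pm1}$ as $z\to-1$, with $c>0$. So for small $t$ we have $\varphi(\pi+t)\sim-ct$ at a zero, and $\varphi(\pi+t)\sim c/t$ at a pole. Either way the directions are as required.
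\end{proof}

\begin{lemma}\label{L:count}
A non-zero rational function $F$ satisfying \eqref{E:pos} has no more zeros than poles in $E=\{|z|>1\}\cup\{\infty\}$, counted with multiplicity.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. On all circles $|z|=\rho$ with $\rho>1$ close enough to $1$, the function $F+\varepsilon$ has positive real part, and so does not wind round $0$. By the argument principle, it has as many zeros in $E$ as $F$ has poles there. Now let $\varepsilon\to0$ and apply Hurwitz's theorem.
\end{proof}

\section{Salem and Pisot numbers via interlacing}\label{S:construct}

The \emph{special CC-limit functions} of \cite[\S4.1]{MS} are the functions $h(z)=H(z)/(z-1)$, where $H$ is a non-empty finite sum, with repetitions allowed, of terms of the form
\begin{equation}\label{E:terms}
1\,,\qquad 1\pm z^{-a}\,,\qquad \frac{1}{1\pm z^{-a}}\qquad(a=1,2,\dots)\,.
\end{equation}
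Each term has positive real part whenever $|z|\ge1$ and $z$ is not a root of unity. Below we also allow $h=H=0$, and we count $Q=0$, $P=1$ as a CC-interlacing quotient. We write $f(1+)$ for the limit of $f$, possibly infinite, as $z$ decreases to $1$.

\begin{theorem}\label{T:construct}
Let $Q/P$ be an interlacing quotient with $P$ monic, let $h$ be a special CC-limit function or zero, and put
\[
f(z)=\frac{Q(z)}{(z-1)P(z)}+h(z)-1-\frac1z\,.
\]
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $Q/P$ is CC-interlacing and $f(1+)>0$;
\item[(b)] $Q/P$ is CS- or SS-interlacing and $f(1+)<0$;
\item[(c)] $Q/P$ is type $1$ SS-interlacing, $h=0$ and $f(1+)=0$.
\end{itemize}
Then the non-zero solutions of $f(z)=0$ are a number $\theta>1$, its conjugates, and possibly some roots of unity. If $h\ne0$, then $\theta$ is a Pisot number. If $h=0$, then $\theta$ is a Salem number or a reciprocal quadratic Pisot number.
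\end{theorem}

For $h\ne0$ this is Theorems 4.2 and 5.3 of \cite{MS}, and for $h=0$ it is Theorems 3.1, 5.1 and 5.2. Note that (b) is automatic for CS-interlacing with $h=0$, because $Q>0>P$ just to the right of $1$.

\begin{proof}
By Lemma \ref{L:pos}, and since $z-1/z$ is purely imaginary on $\T$, the function
\[
F(z)=(z-1)f(z)=\frac{Q(z)}{P(z)}+H(z)-\Bigl(z-\frac1z\Bigr)
\]
satisfies \eqref{E:pos}. Its poles in $E$ are simple: one is at $\infty$ and, if $P$ has shape S, another is at the root $\sigma>1$ of $P$. By Lemma \ref{L:count}, $f$ has at most two zeros in $|z|>1$.

In cases (a) and (b) the number of these zeros is odd. Indeed, the non-real ones come in pairs, and there are none in $(-\infty,-1)$, where $F>0$. On $(1,\infty)$ we use $f(\infty)=-1$. In case (a), $f$ has opposite signs at the two ends and no pole between them. In case (b), it has equal signs at the ends and one simple pole between them. Hence $f$ has exactly one zero $\theta$ in $|z|>1$, and this zero is simple and lies in $(1,\infty)$.

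The same is true in case (c). The argument for (b) applies to $f(z)-\varepsilon(1+1/z)$ for each $\varepsilon>0$, so $f$ has at most one zero in $|z|>1$ by Hurwitz's theorem. It has one in $(\sigma,\infty)$, since type $1$ gives $Q(\sigma)>0$ and hence $f(\sigma+)=+\infty$.

Next let $D$ be the product of $zP(z)$ and the denominators $z^a$ or $z^a\pm1$ of the terms of $H$. Then $M=-DF$ lies in $\Z[z]$, and it is monic because $F(z)\sim-z$ at infinity. Its only root in $|z|>1$ is the simple root $\theta$. So $\theta$ is a Pisot or Salem number, and by Kronecker's theorem every non-zero root of $M$ is a conjugate of $\theta$ or a root of unity. All zeros of $f$ are roots of $M$, and all conjugates of $\theta$ are zeros of $f\in\mathbb{Q}(z)$.

If $h=0$, then $F(1/\theta)=-F(\theta)=0$. Thus $1/\theta$ is a conjugate of $\theta$, which is therefore a Salem number or a reciprocal quadratic Pisot number. If $h\ne0$, then a conjugate $z_0\in\T$ of $\theta$, not being a root of unity, would give $0=\re F(z_0)=\re H(z_0)>0$. So $\theta$ is a Pisot number.
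\end{proof}

\section{All Pisot numbers via interlacing}\label{S:allPisot}

With $h(z)=1/z$, that is $H(z)=1-1/z$, the equation $f(z)=0$ becomes
\begin{equation}\label{E:Pisot}
\frac{Q(z)}{(z-1)P(z)}=1\,.
\end{equation}

\begin{theorem}\label{T:allPisot}
Let $\theta$ be a Pisot number.

\textup{(i)} If $\theta$ is not a reciprocal quadratic, then there is an SS-interlacing quotient $Q/P$, satisfying the hypotheses of Theorem \ref{T:construct}\textup{(b)} with $h(z)=1/z$, for which the solutions of \eqref{E:Pisot} are exactly $\theta$, its conjugates and $0$.

\textup{(ii)} If $\theta$ is a reciprocal quadratic, then it satisfies \eqref{E:Pisot} for no interlacing quotient. It is produced instead by Theorem \ref{T:construct}\textup{(a)}, with some $h\ne0$.
\end{theorem}

This is \cite[Theorem 6.4]{MS} with two corrections. The factor $z-1$ in \eqref{E:Pisot} is missing from the statement there, although it appears in the proof, and the exception (ii) is not made.

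\begin{proof}
(i) Let $A$ be the minimal polynomial of $\theta$, of degree $d$. Then $A(1)<0$, and $A$ is coprime to $A^*$. As in \cite{Sa45} and \cite{MS}, take $k$ large and put
\[
Q=z^kA-A^*\,,\qquad P=\frac{z^{k+1}A-A^*}{z-1}=\frac{Q}{z-1}+z^kA\,.
\]
Both are monic of degree $k+d$, with $Q$ antireciprocal and $P$ reciprocal.

For $z=e^{it}$ write $z^kA/A^*=e^{i\beta(t)}$, with $\beta$ smooth and real and $\beta(0)=0$. Since $A$ has $d-1$ roots in the unit disc and $A^*$ has one, $\beta(2\pi)=2\pi n$, where $n=k+d-2$. Since $\beta(t)-kt$ is independent of $k$, we may suppose that $\beta'>0$. The roots of $Q$ on $\T$ are then given by the points $0=t_0<\dots<t_n=2\pi$ at which $\beta(t_j)=2\pi j$. In each interval $(t_{j-1},t_j)$ the function $\beta(t)+t$ passes through $2\pi j$, and this gives a root of $P$. Moreover
\[
P(1)=Q'(1)+A(1)<Q'(1)=A(1)\beta'(0)<0\,.
\]
So each of $P$ and $Q$ has a root in $(1,\infty)$, and hence one in $(0,1)$, and we have found all $n+2$ roots of each. A common root would be a root of both $z^kA$ and $A^*$, which is impossible. Thus $Q/P$ is SS-interlacing. Finally $f=-z^kA/P$, which has the stated zeros and is negative at $1$.

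(ii) If $\theta$ satisfied \eqref{E:Pisot}, then so would its conjugate $1/\theta$. By \eqref{E:odd} this gives $1/\theta-1=1-\theta$, forcing $\theta=1$. On the other hand, $\ell=\theta+1/\theta$ is an integer at least $3$, and we may take $Q=0$ and $H=(1-z^{-1})+(\ell-2)/(1-z^{-1})$. Then $f(z)=-(z^2-\ell z+1)/(z-1)^2$, and $f(1+)=+\infty$.
\end{proof}

\section{All Salem numbers via interlacing}\label{S:allSalem}

In \cite[Theorem 7.3]{MS}, a Salem number has type I, II, III or IV if it arises from \eqref{E:main}, in the way described in the introduction, with a quotient that is respectively CC-, CS-, type $1$ SS- or type $2$ SS-interlacing. The assertion there is that every Salem number has at least one of these types. We show that every Salem number has type IV.

\begin{theorem}\label{T:allSalem}
For every Salem number $\tau$ there is a type $2$ SS-interlacing quotient $Q/P$, with $P$ and $Q$ monic, such that the solutions of \eqref{E:main} are exactly $\tau$, its conjugates and $\pm i$.
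\end{theorem}

\begin{proof}
Write the minimal polynomial of $\tau$ as $R(z)=z^mr(x)$, where $x=z+1/z$. Then $r\in\Z[x]$ is monic and irreducible of degree $m\ge2$, so $r(0)\ne0$. The roots of $xr(x)$ are therefore distinct, and we list them as
\[
-2<a_1<\dots<a_m<2<a_{m+1}=\tau+1/\tau\,.
\]
Choose a rational $c_j\in(a_j,a_{j+1})$ for $1\le j<m$, and put $v(x)=N\prod_j(x-c_j)$. Here $N$ is a positive integer chosen so that $v\in\Z[x]$ and $2|v(0)|>|r(0)|$; this is possible since no $c_j$ is $0$. Define
\[
u=r-2v\,,\qquad p=(x+1)r-(x+2)v\,.
\]
These are monic integer polynomials of degrees $m$ and $m+1$, and
\begin{equation}\label{E:identity}
2p=xr+(x+2)u\,.
\end{equation}

At every $a_j$ we have $|r|<2|v|$, so $u$ has the sign of $-v$. Hence $u$ has a root $b_j\in(a_j,a_{j+1})$ for $1\le j<m$. Also $u(a_{m+1})<0$, so its remaining root, which we call $b_{m+1}$, exceeds $a_{m+1}$. With $b_0=-2$ and $b_m=2$, the $b_j$ are the roots of $(x^2-4)u$, and
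\[
b_0<a_1<b_1<\dots<a_m<b_m<a_{m+1}<b_{m+1}\,.
\]
It follows that $xr$ alternates in sign along $b_0,\dots,b_{m+1}$. But $p$ has the sign of $xr$ at each $b_j$. For $j\ne m$ this is \eqref{E:identity}, and for $j=m$ it holds because $r(2)<0<v(2)$. So $p$ has exactly one root in each of the $m+1$ intervals $(b_{j-1},b_j)$.

Now put
\[
P(z)=z^{m+1}p(z+1/z)\,,\qquad Q(z)=(z^2-1)z^mu(z+1/z)\,.
\]
These are monic of degree $2m+2$, with $P$ reciprocal and $Q$ antireciprocal. The map $z\mapsto z+1/z$ takes the upper and lower halves of $\T$ monotonically onto $[-2,2]$, and takes $(1,\infty)$ increasingly onto $(2,\infty)$. So the positions just found for the roots say precisely that $Q/P$ is a type $2$ SS-interlacing quotient. Finally, \eqref{E:identity} gives
\[
\frac{2}{z+1}-\frac{Q(z)}{(z-1)P(z)}=\frac{(z^2+1)R(z)}{(z+1)P(z)}\,,
\]
and nothing cancels on the right, since $2p(a_j)=(a_j+2)u(a_j)\ne0$.
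\end{proof}

For example, let $R=z^4-z^3-z^2-z+1$, so that $r=x^2-x-3$, $a_1=-1.30\ldots$ and $a_2=0$. Taking $v=2(x+1)$ gives $u=x^2-5x-7$ and $p=(x+1)(x^2-3x-7)$, whence
\[
\frac{Q(z)}{P(z)}=\frac{(z^2-1)(z^4-5z^3-5z^2-5z+1)}{(z^2+z+1)(z^4-3z^3-5z^2-3z+1)}\,.
\]

\section{Comparison with earlier proofs}\label{S:compare}

The idea of attaching to $R$ an integer polynomial whose roots interlace on $\T$ with those of a cyclotomic multiple of $R$ is due to Bertin and Boyd \cite{BB}, building on \cite{Bo}. Our $v$ is a polynomial of this sort, written in the variable $x$, and the multiplier $z^2+1$ is Boyd's. Those papers follow the branches of a curve $zA(z)\pm tA^*(z)=0$ as they enter and leave the unit disc. Guichard and Verger-Gaugry \cite{GV} combine that method with lattice points in polyhedral cones. What \S\ref{S:allSalem} adds is the direct passage from $v$ to $P$ and $Q$ through \eqref{E:identity}. This replaces Boyd's theorem, the winding argument, and the descent by a three-term recurrence in \cite[\S\S6--7]{MS}.

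Lemma \ref{L:pos} is a version of the classical link between interlacing and half-planes, familiar from the Hermite--Biehler theorem. The perturbation in Lemma \ref{L:count} is like Salem's use of Rouch\'e's theorem, recalled in \cite[\S2]{MS26}. In \cite{MS} the Salem constructions are treated flavour by flavour. The Pisot constructions are then derived from them using explicit approximating quotients, a lemma on sums of quotients, two passages to the limit, and Salem's theorem \cite{Sa44} that the Pisot numbers form a closed set. In \S\ref{S:construct} the positivity of the real parts of the terms \eqref{E:terms} does all of this work.

We claim no new method for Theorem \ref{T:allPisot}(i): its proof is a compact form of the large-$k$ part of \cite[Theorem 6.3]{MS}, with coprimality checked. It is well known that Salem's polynomials need separate treatment when $A$ is reciprocal \cite[\S3.1]{Sm}. The small-$k$ part of \cite[Theorem 6.3]{MS} is no longer needed, and we have not revisited it, nor the product constructions and applications of that paper.

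\section{Final remarks}\label{S:final}

The case of Boyd's theorem used for \cite[Theorem 7.3]{MS} provides infinitely many Pisot polynomials $A$ with $(z^2+1)R=zA+A^*$. It can now be deduced in the opposite direction. In the notation of \S\ref{S:allSalem}, put $V(z)=z^{m-1}v(z+1/z)$ and
\[
A=zR-(z^2-1)V\,.
\]
Then $A^*=R+z(z^2-1)V$, which gives the required identity. Also $zA=P-Q/(z-1)$, so $A$ is coprime to $P$, and with $h(z)=1/z$ we have $f=-zA/P$. Since $f(1)=-r(2)/p(2)<0$, the proof of Theorem \ref{T:construct} shows that $A$ has just one root in $|z|>1$, and that this root is simple and positive. There is no root on $\T$, because $A(1)\ne0$ and $\re(1-1/z)>0$ elsewhere on $\T$. As $A$ is monic and $A(0)=N\ne0$, it is the minimal polynomial of a Pisot number. Different choices of $N$ give infinitely many such $A$.

\end{document}
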